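\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Real Zeros and Sharp Arithmetic Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short direct proof of the theorem of Ge and Jitomirskaya that the
sharp arithmetic transition in frequency holds at the Type~I energies of every
analytic one-frequency Schr\"odinger operator. No symmetry of the potential is
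assumed, and the proof uses neither Aubry duality nor reducibility.

At a supercritical Type~I energy, the Dirichlet determinant of size $n$ has at
most $2n+o(n)$ real zeros in the phase. We observe that the orbit of a typical
phase can come close to at most half of them. This takes the place of evenness
in the zero-counting approach to localization. The proof also shows that the
exceptional phases have Hausdorff dimension zero and that eigenfunctions decay
at rate at least $L(E)-\beta(\alpha)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The purpose of this paper is to give a simple proof of the \emph{sharp
arithmetic transition in frequency} at the Type~I energies of the operators
\begin{equation}\label{sch}
(H_{v,\alpha,\theta}u)_k=u_{k+1}+u_{k-1}+v(\theta+k\alpha)u_k,
\qquad k\in\Z,
\end{equation}
where $v\in C^\omega(\T,\R)$, $\alpha\in\R\setminus\Q$ and $\theta\in\T=\R/\Z$.

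The result is the leading theorem of Ge and Jitomirskaya \cite{gj}. There it
comes at the end of a structure theory for the infinite-range Aubry dual of
\eqref{sch}. The dual was needed because the direct method, which counts zeros
of finite-volume determinants, loses a factor of two when $v$ is not even.

We recover this factor by an elementary argument. At a real zero of the
determinant, a finite-volume eigenvalue passes through the given energy as the
phase varies. Since eigenvalues are periodic in the phase, they pass upward as
often as downward. For a typical $\theta$, all the zeros near the orbit of
$\theta$ have the same direction. Thus only half of the zeros matter.

\subsection{Main results}

Write $L(E)$ for the Lyapunov exponent and $\beta(\alpha)$ for the exponential
rate of rational approximation of $\alpha$. Definitions are in
Section~\ref{setup}, and the full statement is Theorem~\ref{t1}.

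\begin{Theorem}[{\cite[Theorems 1.1 and 1.6]{gj}}]\label{intro}
Let $v$ be real analytic and $\alpha$ irrational. On the Type~I energies with
$L(E)>\beta(\alpha)$, the operator $H_{v,\alpha,\theta}$ has Anderson
localization for almost every $\theta$. On those with $0<L(E)<\beta(\alpha)$,
its spectrum is purely singular continuous for every $\theta$.
\end{Theorem}

Apart from classical facts, we use only the basic properties of Avila's
acceleration \cite{avila0} on which the definition of Type~I rests. The other
theorems of \cite{gj}, on the dual center and on the integrated density of
states (IDS), are neither used nor reproved here.

\subsection{Historical background and main difficulties}

\subsubsection{The almost Mathieu operator and zero counting}
For $v(\theta)=2\lambda\cos2\pi\theta$, the transition at $L=\beta$ was
conjectured in \cite{jcong}. It is known as the Aubry--Andr\'e--Jitomirskaya
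(AAJ) conjecture. Avila, You and Zhou \cite{ayz} proved it by reducibility of
the dual cocycle. Jitomirskaya and Liu \cite{jl} proved it for an explicit set
of phases, developing the direct method of \cite{J,aj}. In that method a
generalized eigenfunction that fails to decay makes a determinant small at more
points than its degree allows. Evenness of the cosine doubles the number of
these points, and without the doubling there is no contradiction.

Han and Schlag \cite{hs} showed that for analytic $v$ the acceleration
determines the number of zeros. They obtained localization for even $v$ at
acceleration one and Diophantine $\alpha$. Han \cite{han} reached the sharp
threshold for even $v$. See \cite[footnote 2]{gj2} for more on the even case.

\subsubsection{The symmetry barrier and the dual route}
To our knowledge, the only earlier proof of Theorem~\ref{intro} without
evenness is that of \cite{gj}, where a direct proof is described as an open
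problem. It starts from the multiplicative Jensen formula \cite{gjyz},
constructs a symplectic center for the dual operator, and extracts a real
cocycle from it. It then uses a rotation--IDS correspondence, Avila's almost
reducibility theorem \cite{avila1,avila2}, sharp reducibility estimates,
absolute continuity of the IDS, and a completeness argument. None of these
steps occurs below.

Another construction of the center is given in \cite{lwyz}. Recently Ge and
Jitomirskaya \cite{gj2} used the center to prove supercritical localization at
every acceleration, for Diophantine $\alpha$.

\subsubsection{Eigenvalue curves}
Several of our tools come from earlier work on finite-volume eigenvalues as
functions of the phase. These curves drive the localization proofs for monotone
potentials \cite{jk,jk3,jls}. Goldstein and Schlag \cite{gs} used crossings of
translated curves of opposite slopes to open spectral gaps. In their proof of
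Cantor spectrum, Han, Schlag and Yang \cite{hsy} count monotonicity intervals
by truncation and B\'ezout's theorem, as we do; such complexity bounds go back
to \cite{bg}. They also use that a generalized eigenfunction produces many real
zeros, and that upward and downward passages are equal in number. A related
principle, that phases moving with different velocities are easy to separate,
appears in \cite{gj2}.

What we add is the use of direction to halve the zero count
(Lemma~\ref{half}), and a lower bound for determinants in terms of real zeros
that is sharp enough to reach $L=\beta$ (Proposition~\ref{lower}).

\subsection{Setup and definitions}\label{setup}

Fix $v$ and $\alpha$, and let $\Sigma$ be the common spectrum of the operators
\eqref{sch}. We write $\|x\|=\operatorname{dist}(x,\Z)$,
$\theta_j=\theta+j\alpha$, and
\[
\beta=\beta(\alpha)=\limsup_{k\to\infty}\frac{-\ln\|k\alpha\|}{k}.
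\]
For $E\in\R$ put
\[
A(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix},\qquad
A_n(x)=A(x+(n-1)\alpha)\cdots A(x).
\]
The complexified Lyapunov exponent and the acceleration are
\[
L_\e(E)=\lim_{n\to\infty}\frac1n\int_\T\ln\|A_n(x+i\e)\|\,dx,\qquad
\omega(E)=\lim_{\e\downarrow0}\frac{L_\e(E)-L_0(E)}{2\pi\e},
\]
and $L(E)=L_0(E)$. By \cite{avila0}, the function $\e\mapsto L_\e(E)$ is even,
convex and piecewise affine with slopes in $2\pi\Z$. Moreover $\omega(E)\ge1$
if $E\in\Sigma$ and $L(E)>0$.

An energy is of \emph{Type~I} if the slope just after the first nonnegative
turning point of $L_\e(E)$ is $2\pi$. Theorem~\ref{intro} concerns only
energies $E\in\Sigma$ with $L(E)>0$, and for those this turning point is $0$.
The relevant set of Type~I energies is therefore the Borel set
\[
I=\{E\in\Sigma:\ L(E)>0,\ \omega(E)=1\}.
\]

\subsection{The universality result}

\begin{Theorem}\label{t1}
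Let $v\in C^\omega(\T,\R)$ and $\alpha\in\R\setminus\Q$.
\begin{enumerate}
\item There is a set $\Theta\subset\T$, whose complement has Hausdorff
dimension zero, with the following property. If $\theta\in\Theta$, $E\in I$ and
$L(E)>\beta$, then every polynomially bounded solution of
$H_{v,\alpha,\theta}u=Eu$ satisfies
\begin{equation}\label{rate}
\limsup_{|k|\to\infty}\frac{\ln|u_k|}{|k|}\le-(L(E)-\beta).
\end{equation}
In particular, for $\theta\in\Theta$ the spectrum on $I\cap\{L>\beta\}$ is pure
point, with exponentially decaying eigenfunctions.
\item For every $\theta$, the spectrum on $\{0<L<\beta\}$ is purely singular
continuous.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Part (2) is due to \cite{ayz}, and we recall its proof for completeness. In
part (1), the dimension bound and the rate \eqref{rate} go beyond the statement
in \cite{gj}. For Diophantine $\alpha$ they are contained in \cite{gj2}. The
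rate is optimal for the almost Mathieu operator \cite{jl}.
\end{Remark}

\section{Main ideas}

At scale $n$ we surround each $\theta_j$, $|j|\le3n$, by a \emph{window} of
radius $n^{-\tau}$. The proof has three steps.

\begin{enumerate}
\item \emph{The windows contain at most half of the real zeros.} If an
increasing and a decreasing eigenvalue curve both reach $E$ inside windows,
then their translates cross near $\theta$. There are only polynomially many
such crossings, for all energies together, so a typical $\theta$ avoids them.
At a Type~I energy this leaves at most $n+o(n)$ zeros in the windows.

\item \emph{A small determinant forces a real zero.} On a window every
eigenvalue curve is monotone. If no curve reaches $E$, each one stays at least
as close to $E$ on one side of a given point as it is at that point. A small
value of the determinant then makes it small on logarithmic average, which can
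happen for only a few windows.

\item \emph{A generalized eigenfunction has finitely many peaks.} Each peak
accounts for $n-o(n)$ zeros, so two distant peaks must share their zeros. This
happens only when their distance is close to a multiple of a denominator $q$ of
$\alpha$. In that case one zero has to explain two small values of the
determinant at points at least $\|q\alpha\|$ apart. This is impossible when
$L>\beta$.
\end{enumerate}

\subsection{Structure of the rest of the paper}
Section~\ref{pre} lists the classical facts we use. The three steps occupy
Sections~\ref{curves}, \ref{dets} and \ref{loc}.

\section{Preliminaries}\label{pre}

See \cite{df} for background on Sections~\ref{tm} and \ref{sp}.

\subsection{Transfer matrices and determinants}\label{tm}
Fix $E$ and write $L=L(E)$, $L_\e=L_\e(E)$. Let $P_n(x)$ be the determinant of
the restriction of $E-H_{v,\alpha,x}$ to $[0,n-1]$, with $P_0=1$. Then
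\begin{equation}\label{entries}
A_n(x)=\begin{pmatrix}P_n(x)&-P_{n-1}(x+\alpha)\\
P_{n-1}(x)&-P_{n-2}(x+\alpha)\end{pmatrix}.
\end{equation}
By subadditivity and unique ergodicity \cite{furman}, for each fixed $\e$,
\begin{equation}\label{upper}
e^{nL_\e}\le\max_{x\in\T}\|A_n(x+i\e)\|\le e^{nL_\e+o(n)}.
\end{equation}
If $H_{v,\alpha,\theta}u=Eu$ and $j\le k<j+n$, Cramer's rule gives
\[
P_n(\theta_j)u_k=P_{j+n-1-k}(\theta_{k+1})u_{j-1}+P_{k-j}(\theta_j)u_{j+n}.
\]
Hence, uniformly in $\theta$, $j$ and $k$,
\begin{equation}\label{poisson}
e^{-nL}|P_n(\theta_j)|\,|u_k|\le
e^{o(n)}\bigl(e^{-L(k-j)}|u_{j-1}|+e^{-L(j+n-k)}|u_{j+n}|\bigr).
\end{equation}
We call $[j,j+n-1]$ the \emph{box starting at} $j$.

\subsection{The IDS and spectral measures}\label{sp}
The normalized eigenvalue counting measures of the restrictions of
$H_{v,\alpha,x}$ to $[0,n-1]$ converge weakly to the density of states measure
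$dN$. The convergence is uniform in $x$, because each moment is a Birkhoff
average of a continuous function up to $O(1/n)$. The Thouless formula holds at
every energy \cite{cs}:
\begin{equation}\label{thouless}
L(E)=\int\ln|E-E'|\,dN(E').
\end{equation}

By Schnol's theorem, the spectral measures of $H_{v,\alpha,\theta}$ are carried
by the energies that admit a nonzero polynomially bounded solution. For every
$\theta$, their absolutely continuous parts vanish on $\{L>0\}$. This is the
Ishii--Pastur theorem, combined with the independence of $\theta$ of the
essential support of the absolutely continuous spectrum \cite{ls}.

\subsection{Continued fractions}
A \emph{denominator} is the denominator of a continued fraction convergent of
$\alpha$. If $q<Q$ are consecutive denominators, then
\begin{equation}\label{cf}
\|q\alpha\|<\frac1Q,\qquad\qquad
\|j\alpha\|\ge\frac1{2Q}\quad\text{for }0<|j|<Q.
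\end{equation}

\subsection{Subharmonic functions}\label{sub}
Let $f_n$ be subharmonic and uniformly bounded above on a connected open set.
Unless $f_n\to-\infty$ locally uniformly, a subsequence converges in
$L^1_{\rm loc}$ to a subharmonic function $f$. Along this subsequence,
$\limsup\max_Kf_n\le\max_Kf$ for every compact $K$. See
\cite[Theorem 4.1.9]{hor}.

\section{Eigenvalue curves and nonresonant phases}\label{curves}

In this section we define $\Theta$ and halve the zero count. Neither the
Lyapunov exponent nor the arithmetic of $\alpha$ plays a role.

Let $v_n$ be the Fourier truncation of $v$ to degree $n^2$, and let $D_n(x,E)$
be the determinant $P_n(x)$ with $v_n$ in place of $v$. Suppose that $v$ is
holomorphic near the strip $|\Im z|\le h$. On this strip $v-v_n$ is
exponentially small in $n^2$. Telescoping the transfer matrices gives $c>0$
such that, for fixed $E$ and large $n$,
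\begin{equation}\label{trunc}
|D_n(z,E)-P_n(z)|\le e^{-cn^2},\qquad|\Im z|\le h.
\end{equation}
A finite Jacobi matrix has simple eigenvalues, so
\[
D_n(x,E)=\prod_{a=1}^n(E-\mu_a(x)),
\]
where $\mu_1<\dots<\mu_n$ are real analytic functions on $\T$.

Let $Y_n$ be the set of $y\in\T$ for which one of the following holds:
\begin{itemize}
\item[(a)] $\mu_a'(y)\mu_a''(y)=0$ for some nonconstant $\mu_a$;
\item[(b)] $\mu_a(y)=\mu_b(y+k\alpha)$ and $\mu_a'(y)>0>\mu_b'(y+k\alpha)$ for
some $a,b$ and $|k|\le6n$.
\end{itemize}

\begin{Lemma}\label{bezout}
We have $\#Y_n=O(n^9)$.
\end{Lemma}

\begin{proof}
Write $D=D_n$ and use subscripts for partial derivatives. On the graph of
$\mu_a$ we have $D_E\ne0$, and implicit differentiation gives
\[
\mu_a'\mu_a''=R/D_E^4,\qquad
R=D_x\,(D_{xx}D_E^2-2D_{xE}D_xD_E+D_{EE}D_x^2).
\]
Up to powers of $w=e^{2\pi ix}$, both $D$ and $R$ are polynomials in $(w,E)$ of
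degree $O(n^3)$. Near a point of the graph, the complex zero set of $D$ is the
graph of the holomorphic extension of $\mu_a$. If $\mu_a$ is nonconstant, then
$\mu_a'\mu_a''\not\equiv0$ by periodicity. So each point of type (a) gives an
isolated common zero of the two polynomials in $\C^2$. By B\'ezout's theorem
the number of these is at most the product of the degrees, which is $O(n^6)$.

For (b), fix one of the $O(n^3)$ triples $(a,b,k)$, with $\mu_a,\mu_b$
nonconstant. The zeros of $\mu_a'$ and $\mu_b'(\cdot+k\alpha)$ cut $\T$ into
$O(n^6)$ arcs. On an arc where the slopes have the signs in (b), the function
$\mu_a-\mu_b(\cdot+k\alpha)$ is strictly increasing and has at most one zero.
\end{proof}

\begin{Definition}\label{nonres}
A phase $\theta$ is \emph{nonresonant}, with exponent $\tau\ge2$, if for all
large $n$ the \emph{windows}
\[
W_j=[\theta_j-r,\theta_j+r],\qquad r=n^{-\tau},\quad|j|\le3n,
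\]
do not meet $Y_n$. We let $\Theta$ be the set of $\theta$ such that every
$\theta_k$, $k\in\Z$, is nonresonant with some exponent.
\end{Definition}

The exponent may always be increased. A phase that has no exponent lies, for
every $\tau$ and infinitely many $n$, in a union of $O(n^{10})$ intervals of
length $2n^{-\tau}$. The set of such phases has Hausdorff dimension at most
$11/\tau$ for every $\tau$. Hence $\T\setminus\Theta$ has Hausdorff dimension
zero.

The next lemma is the substitute for evenness.

\begin{Lemma}\label{half}
Suppose that the windows do not meet $Y_n$. Let $E\in\R$ be such that
$Z=\{x\in\T:D_n(x,E)=0\}$ is finite. Then at most half of the points of $Z$ lie
in the union of the windows.
\end{Lemma}

\begin{proof}
For each $x\in Z$ exactly one curve $\mu_a$ takes the value $E$ at $x$. It is
nonconstant because $Z$ is finite. Call $\mu_a'(x)$ the slope of $x$. If
$x\in W_j$, then $\mu_a'$ does not vanish on $W_j$, by (a).

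We claim that all zeros in the windows have slopes of the same sign. Otherwise
\[
\mu_a(\theta_j+s)=E=\mu_b(\theta_{j'}+s'),\qquad|s|,|s'|\le r,
\]
with $\mu_a'>0$ on $W_j$ and $\mu_b'<0$ on $W_{j'}$. The function
$t\mapsto\mu_a(\theta_j+t)-\mu_b(\theta_{j'}+t)$ is then $\le0$ at
$\min(s,s')$ and $\ge0$ at $\max(s,s')$. It vanishes at some $t$ in between,
and $\theta_j+t\in W_j$ is a point of type (b) with $k=j'-j$. This proves the
claim.

Say the slopes are positive; the other case is symmetric. Given a zero in a
window, follow its curve to the right until it first returns to $E$, as it must
by periodicity. The slope there is $\le0$, so we have reached a point of $Z$
outside the windows. This map is injective.
\end{proof}

\section{Determinants at Type I energies}\label{dets}

Fix $E\in I$ and write $D_n(z)=D_n(z,E)$. Choose $0<h<1/2$ so that
\eqref{trunc} holds and
\begin{equation}\label{typeI}
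L_\e=L+2\pi|\e|,\qquad|\e|\le h.
\end{equation}
This is the only form in which the Type~I condition is used. We measure the
smallness of the determinant by
\[
\psi(x)=nL-\ln|D_n(x)|,\qquad x\in\T.
\]

\subsection{The number of zeros}
Call $n$ \emph{admissible} if
$\max_{x\in\T}|P_n(x+ih/2)|\ge\frac12e^{nL_{h/2}}$. By \eqref{entries} and
\eqref{upper}, any three consecutive positive integers include an admissible
one. The first part of the next lemma is a soft version, valid for every
irrational $\alpha$, of the zero count of \cite{hs}.

\begin{Lemma}\label{zeros}
Let $n\to\infty$ through admissible values. Then $D_n$ has $2n+o(n)$ zeros
$z\in\C/\Z$ with $|\Im z|\le h/2$, counted with multiplicity. Moreover, for
fixed $0<s<h/2$ and large $n$,
\begin{equation}\label{jensen}
\psi(x)\le\sum_z\ln^+\frac{s}{\|x-\Re z\|}\qquad\text{for all }x\in\T,
\end{equation}
where the sum runs over these zeros.
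\end{Lemma}

\begin{proof}
On the cylinder $|\Im z|<h$ put $f_n=\frac1n\ln|D_n|$ and
$F(z)=L+2\pi|\Im z|$. The $f_n$ are subharmonic and uniformly bounded above. By
\eqref{upper}, \eqref{trunc} and \eqref{typeI}, $\limsup f_n\le F$ pointwise.
By admissibility and Section~\ref{sub}, every subsequence has a further
subsequence converging in $L^1_{\rm loc}$ to a subharmonic $f\le F$ that equals
$F$ somewhere on the circle $\Im z=h/2$. Since $F$ is harmonic for $\Im z>0$,
the maximum principle gives $f=F$ there. As $f_n(\bar z)=f_n(z)$, we conclude
that $f_n\to F$ in $L^1_{\rm loc}$.

Apply $\frac1{2\pi}\Delta$. The zero counting measures, divided by $n$,
converge weakly to twice the Lebesgue measure on $\T$. This gives the count.

The mean of $f_n$ over the disk of radius $s$ about $x\in\T$ converges,
uniformly in $x$, to the mean of $F$, which is a constant larger than $L$. The
mean of $f_n$ over the boundary circle is at least its mean over the disk, so
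it exceeds $L$ for large $n$. Now \eqref{jensen} follows from Jensen's formula.
\end{proof}

For the rest of this section $\theta$ is nonresonant with exponent $\tau$, and
$Z$ is the set of real zeros of $D_n$. Lemmas~\ref{half} and \ref{zeros} give,
for admissible $n$,
\begin{equation}\label{budget}
\#\Bigl(Z\cap\bigcup_{|j|\le3n}W_j\Bigr)\le n+o(n).
\end{equation}

\subsection{Typical windows}
We work at scales where the orbit is not too clustered.

\begin{Definition}
A sequence of admissible $n\to\infty$ is \emph{regular} if there are a constant
$C$ and, for each $n$, two denominators $q,Q$, possibly equal, such that
\begin{equation}\label{regular}
q\to\infty,\qquad q\le3n,\qquad n\le Q\le q^Cn.
\end{equation}
\end{Definition}

Write $\langle f\rangle_j$ for the mean of $f$ over $W_j$, and
$\psi^+=\max(\psi,0)$.

\begin{Lemma}\label{average}
Along a regular sequence, $\sum_{|j|\le3n}\langle\psi^+\rangle_j=o(n^2)$.
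\end{Lemma}

\begin{proof}
Let $g\ge0$ be a nonincreasing function of $\|x\|$, and let $q'$ be a
denominator. Any $q'$ consecutive points of an orbit are $\frac1{2q'}$-separated
by \eqref{cf}, so the sum of $g$ over them is at most $2g(0)+2q'\int_\T g$.
Hence, for every $y\in\T$,
\begin{equation}\label{blocks}
\sum_{|j|\le3n}g(\theta_j-y)\le2(7n+q')\Bigl(\frac{g(0)}{q'}+\int_\T g\Bigr).
\end{equation}
Fix $0<s<h/2$ and split
\[
\ln^+\frac s{\|x\|}=\min\Bigl(\ln^+\frac s{\|x\|},\sqrt q\Bigr)
+\ln^+\frac{se^{-\sqrt q}}{\|x\|}.
\]
Let $g_1(x)$ and $g_2(x)$ be the means of the two terms over $[x-r,x+r]$. They
are again nonincreasing functions of $\|x\|$, and
\[
g_1(0)\le\sqrt q,\quad\int_\T g_1\le2s,\qquad
g_2(0)\le1+\tau\ln n,\quad\int_\T g_2\le e^{-\sqrt q}.
\]
Apply \eqref{blocks} to $g_1$ with $q'=q$ and to $g_2$ with $q'=Q$. By
\eqref{regular},
\[
\sum_{|j|\le3n}(g_1+g_2)(\theta_j-y)
\le20n\bigl(q^{-1/2}+2s\bigr)+16\bigl(1+\tau\ln n+Qe^{-\sqrt q}\bigr)
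=40sn+o(n).
\]
Take $y=\Re z$ and sum over the zeros in \eqref{jensen}. We get
$\sum_j\langle\psi^+\rangle_j\le80sn^2+o(n^2)$, and $s$ is arbitrarily small.
\end{proof}

By Chebyshev's inequality there are $\e_n\to0$ such that
$\langle\psi^+\rangle_j\le\e_nn$ for all but $o(n)$ indices $|j|\le3n$. We call
the corresponding windows \emph{typical}.

\subsection{Lower bounds from real zeros}

\begin{Proposition}\label{lower}
The following hold along a regular sequence, uniformly over typical windows
$W_j$ and points $x,y\in[\theta_j-r/2,\theta_j+r/2]$.
\begin{enumerate}
\item If $W_j\cap Z=\emptyset$, then $|P_n(x)|\ge e^{nL-o(n)}$.
\item If $W_j\cap Z$ is a single point and $|x-y|\ge e^{-nL}$, then
\[
\max\bigl(|P_n(x)|,|P_n(y)|\bigr)\ge|x-y|\,e^{nL-o(n)}.
\]
\end{enumerate}
\end{Proposition}

\begin{proof}
By \eqref{trunc} it is enough to prove the bounds for $D_n$.

Truncation moves eigenvalues by $o(1)$. So by Section~\ref{sp}, for fixed
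$\eta>0$,
\[
\frac1n\ln|D_n(x,E+i\eta)|\longrightarrow\int\ln|E+i\eta-E'|\,dN(E')
\]
uniformly in $x\in\T$. By \eqref{thouless} the right side decreases to $L$ as
$\eta\downarrow0$. Let $\eta=\eta_n\to0$ slowly enough, and put
$\varphi(t)=\frac12\ln(1+\eta^2/t^2)$. Then, uniformly on $\T\setminus Z$,
\[
\Phi(x):=\sum_{a=1}^n\varphi(E-\mu_a(x))
=\ln\frac{|D_n(x,E+i\eta)|}{|D_n(x,E)|}=\psi(x)+o(n).
\]
All terms of $\Phi$ are nonnegative, and $\langle\Phi\rangle_j=o(n)$ for typical
$W_j$.

Every $\mu_a$ is monotone on $W_j$. If it omits the value $E$ there, then
$\varphi(E-\mu_a)$ is monotone on $W_j$ too. It is thus at least its value at
$x$ on one whole side of $x$, which is at least a quarter of $W_j$. Summing,
\begin{equation}\label{mono}
\sum_{a:\ E\notin\mu_a(W_j)}\varphi(E-\mu_a(x))\le4\langle\Phi\rangle_j=o(n),
\end{equation}
and the same holds at $y$. In case (1) the left side is $\Phi(x)$, so
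$\psi(x)\le o(n)$, as required.

In case (2) exactly one curve $\mu$ is missing from \eqref{mono}, and it is
nonconstant. Exchanging $x$ and $y$ if necessary, assume
$d:=|E-\mu(x)|\ge|E-\mu(y)|$. By the mean value theorem and monotonicity, there
is $\xi$ between $x$ and $y$ with
\[
|\mu'(\xi)|\le\frac{2d}{|x-y|},\qquad|E-\mu(\xi)|\le d.
\]
Since $\mu'\mu''\ne0$ on $W_j$, the function $|\mu'|$ is monotone there. Hence
$|\mu'|\le|\mu'(\xi)|$ on a subinterval of $W_j$ of length $r/2$ with endpoint
$\xi$. As $|x-y|\le r\le1/2$, on this subinterval
\[
|E-\mu|\le d+\frac{rd}{|x-y|}\le\frac d{|x-y|}.
\]
It follows that $\varphi(d/|x-y|)\le4\langle\Phi\rangle_j=o(n)$. Since
$\varphi(t)\le\varphi(Mt)+\ln M$ for $M\ge1$, we get
$\varphi(d)\le-\ln|x-y|+o(n)$. Adding \eqref{mono} gives
$\psi(x)\le-\ln|x-y|+o(n)$, which is (2).
\end{proof}

\section{From zeros to localization: proof of Theorem \ref{t1}}\label{loc}

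Let $\theta\in\Theta$, and let $E\in I$ satisfy $L>\beta$. Let $u\ne0$ be a
polynomially bounded solution of $H_{v,\alpha,\theta}u=Eu$, and fix
$0<\gamma<L-\beta$.

\subsection{Peaks}
We use a weighted variant of the local maxima of \cite{jl}. Call $p\in\Z$ a
\emph{peak} if
\[
|u_k|\le e^{\gamma|k-p|}|u_p|\qquad\text{for all }k\in\Z.
\]
In particular $u_p\ne0$. For any $k$, the function
$p\mapsto|u_p|e^{-\gamma|p-k|}$ attains its maximum. By the triangle inequality
a maximizer $p$ is a peak, and
\begin{equation}\label{decay}
|u_k|\le|u_p|e^{-\gamma|p-k|}.
\end{equation}
So peaks exist, and exponential decay will follow if there are only finitely
many. Since $\Theta$ is invariant under $\theta\mapsto\theta\pm\alpha$, we may
assume that $0$ is a peak. Let $\tau$ be an exponent for $\theta$ as in
Definition~\ref{nonres}.

\begin{Lemma}\label{peak}
For each $n$ in a regular sequence, let $p$ be a peak and $\sigma$ an integer
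with $\|\sigma\alpha\|\le r/2$ and $|p-\sigma|\le2n$. Then all but $o(n)$ of
the windows $W_j$ with $p-\sigma-n<j\le p-\sigma$ meet $Z$.
\end{Lemma}

\begin{proof}
Put $d=p-\sigma-j\in[0,n)$. Apply \eqref{poisson} at $k=p$ in the box starting
at $\sigma+j$. Since $p$ is a peak,
\[
|P_n(\theta_{\sigma+j})|\le e^{nL-(L-\gamma)\min(d,\,n-d)+o(n)}.
\]
The point $\theta_{\sigma+j}$ is within $r/2$ of $\theta_j$. If $W_j$ is typical
and misses $Z$, Proposition~\ref{lower}(1) forces $\min(d,n-d)=o(n)$.
\end{proof}

\subsection{Localization}

\begin{Proposition}\label{finite}
There are only finitely many peaks.
\end{Proposition}

\begin{proof}
Suppose there is a sequence of peaks $m$ with $|m|\to\infty$. For each of them
take the consecutive denominators $q,Q$ with $q\le2|m|<Q$. Then $q\to\infty$.
After passing to a subsequence, one of the following two cases holds for all
$m$. A similar division of scales is used in \cite{jl,han}.

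\medskip
\noindent{\bf Case I:} $|m|\ge Q/q^\tau$. Choose an admissible $n$ with
$|m|-2\le n\le|m|$. These $n$ form a regular sequence, and
$Q\le(3n)^{\tau+1}$. We use windows with the exponent $\tau+2$.

The $2n$ integers in $(-n,0]\cup(m-n,m]$ differ by less than $2|m|<Q$. By
\eqref{cf} the corresponding points $\theta_j$ are $\frac1{2Q}$-separated, so
their windows are disjoint for large $n$. Apply Lemma~\ref{peak} with
$\sigma=0$ to the peaks $0$ and $m$. We find at least $2n-o(n)$ points of $Z$ in
the windows, contradicting \eqref{budget}.

\medskip
\noindent{\bf Case II:} $|m|<Q/q^\tau$. Fix $0<\delta<1/4$ with
\begin{equation}\label{delta}
(1-\delta)(L-\gamma)>\beta,
\end{equation}
and choose an admissible $n=(1-\delta)q+O(1)$. These $n$ form a regular
sequence, with both denominators in \eqref{regular} equal to $q$. We use
windows with the exponent $\tau$.

Write $m=\ell q+m'$ with $\ell\ne0$ and $|m'|\le q/2$. Then $|\ell|\le2|m|/q$,
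so $|\ell|\,\|q\alpha\|<2q^{-\tau-1}$ by \eqref{cf}. Hence, for large $q$,
\begin{equation}\label{shift}
e^{-\beta q-o(q)}\le\|q\alpha\|\le|\ell|\,\|q\alpha\|=\|\ell q\alpha\|\le r/2.
\end{equation}
If $|j|,|j'|\le3n$ and $j\not\equiv j'\pmod q$, then
\[
\|\theta_j-\theta_{j'}\|\ge\frac1{2q}-6\|q\alpha\|>2r,
\]
so $W_j$ and $W_{j'}$ are disjoint. In particular, no point lies in more than
seven windows.

We first locate the zeros. By Lemma~\ref{peak} for the peak $0$, all but $o(n)$
of the disjoint windows $W_j$, $-n<j\le0$, meet $Z$. Up to $o(n)$ points, this
exhausts \eqref{budget}. Therefore:
\begin{itemize}
\item[(i)] all but $o(n)$ of the windows $W_j$, $-n<j\le0$, contain exactly one
point of $Z$;
\item[(ii)] only $o(n)$ of the windows $W_j$ with
$j\in G:=\{1,\dots,q-n\}+q\Z$ meet $Z$.
\end{itemize}
Next apply Lemma~\ref{peak} with $p=m$ and $\sigma=\ell q$. All but $o(n)$ of
the windows with $j\in(m'-n,m']$ meet $Z$. This interval contains
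$\min(|m'|,q-n)$ elements of $G$, and $q-n=\delta q+O(1)$. So (ii) gives
$m'=o(n)$.

The set $G$ contains $[1,q-n]$ and $[1-q,-n]$. By (i) and (ii) we can choose
typical windows with indices
\[
j_-=-n+o(n),\qquad j_0=-n/2+o(n),\qquad j_+=o(n),
\]
such that $W_{j_\pm}$ miss $Z$ and $W_{j_0}$ contains exactly one point of $Z$.

Let $(\sigma,p)$ be either $(0,0)$ or $(\ell q,m)$. In both cases
$p=\sigma+o(n)$ is a peak. By \eqref{shift} and Proposition~\ref{lower}(1),
\[
|P_n(\theta_{\sigma+j_\pm})|\ge e^{nL-o(n)}.
\]
Up to $o(n)$, the sites $\sigma+j_0-1$ and $\sigma+j_0+n$ are the midpoints of
the boxes starting at $\sigma+j_-$ and $\sigma+j_+$. Both boxes lie within
distance $n+o(n)$ of the peak $p$. So \eqref{poisson} gives
\[
|u_{\sigma+j_0-1}|+|u_{\sigma+j_0+n}|\le e^{(\gamma-L/2)n+o(n)}|u_p|.
\]
Now use \eqref{poisson} at $k=p$ in the box starting at $\sigma+j_0$, whose
midpoint is $p+o(n)$. After dividing by $|u_p|$ we obtain
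\[
|P_n(\theta_{\sigma+j_0})|\le
e^{nL}\,e^{-nL/2}\,e^{(\gamma-L/2)n+o(n)}=e^{\gamma n+o(n)},
\qquad\sigma=0,\ \ell q.
\]

The two points $\theta_{j_0}$ and $\theta_{\ell q+j_0}$ are at distance
$\|\ell q\alpha\|$, which lies in $[e^{-nL},r/2]$ by \eqref{delta} and
\eqref{shift}. Proposition~\ref{lower}(2) yields
\[
e^{\gamma n+o(n)}\ge\|\ell q\alpha\|\,e^{nL}\ge e^{nL-\beta q-o(q)}.
\]
Letting $q\to\infty$ gives $(1-\delta)(L-\gamma)\le\beta$, contradicting
\eqref{delta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(1)]
By Proposition~\ref{finite} and \eqref{decay}, $|u_k|\le Ce^{-\gamma|k|}$.
Letting $\gamma\uparrow L-\beta$ gives \eqref{rate}. The set $\Theta$ does not
depend on $E$. So for $\theta\in\Theta$, Schnol's theorem shows that the
spectral measures restricted to $I\cap\{L>\beta\}$ are carried by eigenvalues,
and all the corresponding eigenfunctions satisfy \eqref{rate}.
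\end{proof}

\subsection{Singular continuous spectrum}

\begin{proof}[Proof of Theorem \ref{t1}(2)]
By Section~\ref{sp} it remains to exclude eigenvalues. We follow the Gordon-type
argument of \cite{ayz}. Let $L<b<\beta$, and take integers $q\to\infty$ with
$\|q\alpha\|\le e^{-bq}$. Telescoping and \eqref{upper} give
\[
\max_{x\in\T}\|A_q(x+q\alpha)-A_q(x)\|\le e^{(L-b)q+o(q)}\to0.
\]
The same holds for the inverses, since the determinants equal one.

Let $u\in\ell^2(\Z)$ solve $H_{v,\alpha,\theta}u=Eu$, and put
$U_k=(u_k,u_{k-1})^T$ and $B=A_q(\theta)$. The vectors
\[
BU_0=U_q,\qquad B^2U_0=U_{2q}+o(1),\qquad B^{-1}U_0=U_{-q}+o(1)
\]
all tend to zero. By the Cayley--Hamilton theorem,
\[
(\operatorname{tr}B)U_0=BU_0+B^{-1}U_0,\qquad
U_0=(\operatorname{tr}B)BU_0-B^2U_0.
\]
If $U_0\ne0$, the first identity gives $\operatorname{tr}B\to0$, and then the
second gives $U_0=0$. Hence $u=0$.
\end{proof}

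\begin{thebibliography}{99}

\bibitem{avila0} A. Avila, Global theory of one-frequency Schr\"odinger
operators, \emph{Acta Math.} 215 (2015), 1--54.

\bibitem{avila1} A. Avila, Almost reducibility and absolute continuity I,
arXiv:1006.0704.

\bibitem{avila2} A. Avila, KAM, Lyapunov exponents and the spectral dichotomy
for typical one-frequency Schr\"odinger operators, arXiv:2308.11071.

\bibitem{aj} A. Avila and S. Jitomirskaya, The Ten Martini Problem,
\emph{Ann. of Math.} 170 (2009), 303--342.

\bibitem{ayz} A. Avila, J. You and Q. Zhou, Sharp phase transitions for the
almost Mathieu operator, \emph{Duke Math. J.} 166 (2017), 2697--2718.

\bibitem{bg} J. Bourgain and M. Goldstein, On nonperturbative localization with
quasi-periodic potential, \emph{Ann. of Math.} 152 (2000), 835--879.

\bibitem{cs} W. Craig and B. Simon, Subharmonicity of the Lyaponov index,
\emph{Duke Math. J.} 50 (1983), 551--560.

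\bibitem{df} D. Damanik and J. Fillman, \emph{One-Dimensional Ergodic
Schr\"odinger Operators I. General Theory}, Grad. Stud. Math. 221, Amer. Math.
Soc., 2022.

\bibitem{furman} A. Furman, On the multiplicative ergodic theorem for uniquely
ergodic systems, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 33 (1997),
797--815.

\bibitem{gj} L. Ge and S. Jitomirskaya, Intrinsic symplectic structure and
sharp arithmetic universality, arXiv:2407.08866.

\bibitem{gj2} L. Ge and S. Jitomirskaya, Supercritical Anderson localization
for Diophantine frequencies, arXiv:2612.25132.

\bibitem{gjyz} L. Ge, S. Jitomirskaya, J. You and Q. Zhou, Multiplicative
Jensen's formula and quantitative global theory of one-frequency Schr\"odinger
operators, arXiv:2306.16387.

\bibitem{gs} M. Goldstein and W. Schlag, On resonances and the formation of
gaps in the spectrum of quasi-periodic Schr\"odinger equations,
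\emph{Ann. of Math.} 173 (2011), 337--475.

\bibitem{han} R. Han, Sharp localization on the first supercritical stratum for
Liouville frequencies, arXiv:2405.07810.

\bibitem{hs} R. Han and W. Schlag, Avila's acceleration via zeros of
determinants, and applications to Schr\"odinger cocycles, arXiv:2212.05988.

\bibitem{hsy} R. Han, W. Schlag and F. Yang, Cantor spectrum at a fixed
Diophantine frequency, arXiv:2611.31904.

\bibitem{hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, 2nd ed., Springer, 1990.

\bibitem{jcong} S. Jitomirskaya, Almost everything about the almost Mathieu
operator II, in \emph{XIth International Congress of Mathematical Physics
(Paris, 1994)}, Int. Press, 1995, 373--382.

\bibitem{J} S. Jitomirskaya, Metal-insulator transition for the almost Mathieu
operator, \emph{Ann. of Math.} 150 (1999), 1159--1175.

\bibitem{jk} S. Jitomirskaya and I. Kachkovskiy, All couplings localization for
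quasiperiodic operators with Lipschitz monotone potentials, arXiv:1509.02226.

\bibitem{jk3} S. Jitomirskaya and I. Kachkovskiy, Sharp arithmetic localization
for quasiperiodic operators with monotone potentials, arXiv:2407.00703.

\bibitem{jls} S. Jitomirskaya, N. Levi and T. Stoiber, (Sharp arithmetic)
localization beyond transversality, arXiv:2610.17139.

\bibitem{jl} S. Jitomirskaya and W. Liu, Universal hierarchical structure of
quasiperiodic eigenfunctions, \emph{Ann. of Math.} 187 (2018), 721--776.

\bibitem{ls} Y. Last and B. Simon, Eigenfunctions, transfer matrices, and
absolutely continuous spectrum of one-dimensional Schr\"odinger operators,
\emph{Invent. Math.} 135 (1999), 329--367.

\bibitem{lwyz} X. Li, Z. Wang, J. You and Q. Zhou, Transfer operators,
canonical center dynamics, and spectral applications for long-range operators,
arXiv:2606.29154.

\end{thebibliography}

\end{document}
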